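# Contraction and expansion construct every homotopy in an associative $n$-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reutter and Vicary introduced contraction and expansion, the operations with which the proof assistant *homotopy.io* builds homotopies of string diagrams. They conjectured that these operations can build every homotopy, in every dimension. We prove this conjecture, counting the deletion of an identity as an expansion. Two typed $n$-diagrams are homotopic exactly when the first can be turned into the second by contractions and expansions that pass the type checker. Every typed diagram can be built exactly, from these moves and the generators. If moves may also be run backwards, contractions of at most two heights suffice, which gives an analogue of Reidemeister's theorem in all dimensions. The proof rests on showing that the category of resolutions of a diagram is weakly contractible. We also show that the conjecture fails if normalization is forced after every move.

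## 1 Introduction

Associative $n$-categories [5] are a model of higher categories whose cells are combinatorial string diagrams, called *$n$-diagrams*. Composition is strictly associative and unital. All the weak structure is carried by *homotopies*: $(n+1)$-diagrams that contain no $(n+1)$-dimensional generator, and so only move the generators of an $n$-diagram around. The braiding, its naturality and the syllepsis are examples. The theory has a type checker that recognizes homotopies, but it offers no way to produce them.

Reutter and Vicary [12] supplied two operations for this purpose. *Contraction* merges adjacent heights of a diagram by a colimit, and *expansion* pulls apart vertices that lie at the same height. Each can be performed inside a slice and propagated outwards. These operations drive the proof assistant *homotopy.io*, and it is conjectured in [12, Section 1] that they can construct any homotopy in the theory.

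There are reasons for doubt. The colimits often fail to exist, and those that exist may fail to type check. Expansion is far from being inverse to contraction. Moreover, an induction on dimension appears to need all relations between moves one dimension lower, then all relations between those, and so on.

We prove the conjecture for every signature and every dimension, in three forms.

- Homotopic diagrams are related by a sequence of type-checked contractions and expansions, none of them run backwards (Theorem 23).
- Homotopic diagrams are related by type-checked contractions alone, if these may be run in both directions (Theorem 23).
- Every typed diagram, and in particular every homotopy, is produced exactly by the workflow of [12]: apply moves and generators to its source, then apply moves to the resulting proof (Theorem 26).

The main idea is to work among the *resolutions* of a fixed diagram, which are the diagrams that degenerate to it without disturbing the neighbourhood of any point. All moves between resolutions type check. The resolutions form a weakly contractible category, which disposes of the higher relations. The only colimits we then need are very simple ones.

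Part of the toolkit is described informally in [12, Section 5], so we must fix a reading. We allow an expansion to move any set of the vertices at a given height. We count the deletion of an identity height, the basic step of normalization, as an expansion. Where there are several ways to propagate an expansion, the user chooses. The second result above is independent of these three conventions. Finally, we do not normalize automatically between moves. Example 28 shows that this last convention is necessary.

### 1.1 Related work

Our setting is the zigzag presentation [12] of the theory of Dorn, Douglas and Vicary [5]. Degeneracy maps and their role in type checking are due to Heidemann, Reutter and Vicary [9]. The current proof assistant is described in [3], and the geometry of its diagrams is developed in [8].

Bar and Vicary [1] work with an explicit list of homotopy generators up to dimension 4, and Delpeuch and Vicary [4] analyse the exchange moves of planar diagrams. Tataru and Vicary [13] add an operation called anticontraction, because expansion only partly reverses contraction. Our result shows that any type-checked step of that kind can be simulated by the moves used here. We know of no earlier completeness theorem for these operations in arbitrary dimension. The topological prototypes are the theorems of Reidemeister and of Carter and Saito [2].

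Proposition 29 computes path spaces by zigzags. It is a relative of the hammock localization [7], of necklaces [6], and of cube chains [14].

### 1.2 Overview of the paper

Section 2 defines typed diagrams and moves. Section 3 introduces resolutions and shows that they form a weakly contractible category. Section 4 proves that any two resolutions are related by moves. Section 5 deduces the main theorems and shows where they stop. Section 6 proves a categorical result used in Section 3.

### 1.3 Notation

We write $\Delta$ for the category of finite, possibly empty, total orders. Concatenation of zigzags is written by juxtaposition, and $\overline P$ is the mirror image of a zigzag $P$. An arrow $f:x\to y$ gives two zigzags of length one,
$$\overrightarrow f=(x\to y=y),\qquad \overleftarrow f=(y=y\leftarrow x).$$
A category is *weakly contractible* if its nerve is. In particular it is then non-empty and simply connected.

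## 2 Diagrams and moves

### 2.1 Zigzags and degeneracies

A *zigzag* in a category $\mathbf C$ is a diagram $r_0\to s_0\leftarrow r_1\to\cdots\leftarrow r_m$, of *length* $m\ge0$. The objects $r_i$ and $s_i$ are its regular and singular *slices*. The cospans are its *heights*, and their arrows are its *legs*.

**Definition 1.** A *loose map* $X\to Y$ of zigzags consists of:

- a monotone function $f$ from the heights of $X$ to those of $Y$;
- arrows $X(s_i)\to Y(s_{f(i)})$;
- arrows $X(r_{f^*(j)})\to Y(r_j)$, where $f^*(j)=|\{i:f(i)<j\}|$.

The planar diagram formed by these arrows and the two zigzags must commute. It is a *map* if the arrows between regular slices are identities. This gives categories $Z_{\mathbf C}\subseteq\widetilde Z_{\mathbf C}$.

Maps are the morphisms of [12], and loose maps are those of [9]. A height missed by a map is a *bubble*, meaning a cospan with two equal legs. A *unit* is a bubble whose legs are identities.

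Fix a set of labels with dimensions, and order it by $l<l'$ when $\dim l<\dim l'$. Call this poset $\mathbf L$. An *$n$-diagram* is an object of the iterated category $Z^n_{\mathbf L}$, and a *map* of $n$-diagrams is a morphism of that category. We write $1(D)$ for the zigzag of length zero on $D$.

**Definition 2.** The *degeneracies* in $\widetilde Z^0_{\mathbf L}$ are the identities. For $n>0$, a morphism $X\to Y$ of $\widetilde Z^n_{\mathbf L}$ is a *degeneracy* if it is injective on heights and the following are degeneracies: its arrows between slices, and the composite $X(r_{f^*(j)})\to Y(r_j)\to Y(s_j)$ for each missed height $j$.

A *unit insertion* is a map that inserts one unit into a diagram, or into one of its iterated singular slices. It is a degeneracy.

**Definition 3.** A 0-diagram has one *point*. A point $x=(h,x')$ of an $n$-diagram $B$ is a regular or singular index $h$ together with a point $x'$ of the slice $B(h)$. It is *singular* if all its indices are singular.

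Given a family of diagrams with a cocone to $B$, its *restriction* to $x$ is defined recursively. First keep only the part of each zigzag lying over $h$. This part lies between the regular indices $f^*(j)$ and $f^*(j+1)$ if $h=s_j$, and is the single regular slice $f^*(j)$ if $h=r_j$. The remaining slices have a cocone to $B(h)$, and we restrict them to $x'$.

We write $A|_x$ for the restriction of a member $A$ of the family. We call $B|_x$ the *neighbourhood* of $x$.

**Lemma 4.** *Degeneracies are closed under composition and restriction. If $N\to D$ is a degeneracy and $x$ is a point of $D$, then $N|_x$ is the neighbourhood of a point of $N$ with the same label as $x$.*

*Proof.* All claims follow by induction on dimension. For the last, let $x=(h,x')$. The part of $N$ over $h$ is a single height or a single regular slice, so it is the part belonging to some index $\bar h$ of $N$. The arrow $N(\bar h)\to D(h)$ is a degeneracy, and we continue with $x'$. ∎

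### 2.2 Typed diagrams

A *signature* assigns to each label $g$ of dimension $k$ a $k$-diagram $[g]$, its *canonical neighbourhood*. This diagram is the neighbourhood of its unique singular point, which is labelled $g$. It is required to be typed in the following sense. For $k>0$ we write $[g]=(s(g)\to c(g)\leftarrow t(g))$.

**Definition 5.** An $n$-diagram $D$ is *typed* if, for each point $x$ with label $g$, we have $\dim g\le n$ and there is a degeneracy
$$N_x:=1^{\,n-\dim g}[g]\longrightarrow D|_x .$$
A *homotopy* of $n$-diagrams is a typed $(n+1)$-diagram with no label of dimension $n+1$. It relates its first and last regular slices, which are its *source* and *target*.

This is the usual condition that every neighbourhood normalizes to the canonical one [9, 12]. By Lemma 4, the target of a degeneracy with typed source is typed.

### 2.3 Moves

The *contraction* of a zigzag is the single height whose singular slice is the colimit of that zigzag. For a zigzag of length zero it is a unit. We use the following criterion from [12, Section 3.4].

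> A cocone on a non-empty connected diagram in $Z_{\mathbf C}$ is a colimit if it induces a colimit in $\Delta$ on heights, and each singular slice of its apex is the colimit of the slices lying over it.

When the colimit in $\Delta$ does not exist, the toolkit breaks the symmetry by choosing an order [12, Section 5.3]. We need only one instance of this.

**Definition 6.** Let $r\to r'$ insert a unit between heights $a$ and $b$ of a diagram $\sigma$, which is $r$ itself or an iterated singular slice of $r$. Either of $a,b$ may be absent. Let $f:r\to s$ be a map, carrying $\sigma$ to $\tau$. The *biased pushout* $\hat s$ of $s\leftarrow r\to r'$ is defined as follows.

- If $a,b$ are both present and $f(a)=f(b)$, then $\hat s=s$.
- Otherwise $\hat s$ is $s$ with a unit inserted in $\tau$ directly after $f(a)$, or at the start if $a$ is absent.

The map $r'\to\hat s$ extends $f$, and sends the new unit to $f(a)$ in the first case and to the new unit in the second.

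This is the cocone that the procedure of [12] produces. The only choice in that procedure is the position of the new unit between $f(a)$ and $f(b)$, and we have taken the leftmost.

**Definition 7.** Let $r\to s\leftarrow t$ be a height of an $n$-diagram, with $n\geq2$. Over each height $j$ of $s$ it restricts to a cospan of zigzags $r^j\to s^j\leftarrow t^j$. For a set $J$ of heights of $s$, let $(u,v)_J$ be the concatenation of the $u^j$ for $j\in J$ and the $v^j$ for $j\notin J$, in the order of $j$. The *separation* along $J$ is the evident map to the given height from
$$r\to(s,r)_J\leftarrow(t,r)_J\to(t,s)_J\leftarrow t .$$

Thus the vertices in $J$ now occur before the others.

**Definition 8.** *Contractions* $D\to C$ are the maps generated by the following rules. Each rule leaves the rest of the zigzag unchanged.

- **(C1)** Replace a sub-zigzag of length 0 or 2 by its contraction, using a colimit or a biased pushout.
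- **(C2)** Given a contraction $s\to s'$ of a singular slice, replace $r\to s\leftarrow t$ by $r\to s'\leftarrow t$.
- **(C3)** Given a contraction $r\to s'$ of a regular slice, insert the bubble $r\to s'\leftarrow r$.

*Expansions* $E\to D$ are generated by the following rules, which describe how $E$ is obtained from $D$.

- **(E1)** Separate a height, or delete a unit height.
- **(E2)** Given an expansion $e\to s$ and factorizations of both legs of $r\to s\leftarrow t$ through it, replace this height by $r\to e\leftarrow t$.
- **(E3)** Given an expansion $e\to s$, replace $r\to s\leftarrow t$ by $r\to s\leftarrow e\to s\leftarrow t$.

A *move* passes from $D$ to $C$ along a contraction $c$, or from $D$ to $E$ along an expansion $e$. It is *valid* if its trace, $\overrightarrow c$ or $\overleftarrow e$, is a homotopy. A *move path* is a concatenation of traces.

We close this section with a way of making maps surjective. Call a map *full* if it is surjective on heights and its arrows between singular slices are full. All maps of 0-diagrams count as full. By induction, full maps are epimorphisms.

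Call a unit insertion $r\to r'$ *adjacent for* $g:r'\to s$ if $g$ sends the new unit to the image of its left neighbour, or to the next height after that image. If there is no left neighbour, we ask that it go to the first height.

**Lemma 9.**

1. *Every map $r\to y$ factors as $r=r_0\to\dots\to r_m\to y$, where the last map is full and each $r_i\to r_{i+1}$ is a unit insertion adjacent for $r_{i+1}\to y$.*
2. *An insertion adjacent for $g$ is adjacent for $kg$ whenever $k$ is full.*
3. *Let $r\to r'$ be adjacent for $g:r'\to s$, and let $\hat s$ be the biased pushout of $s\leftarrow r\to r'$. There is a map $\hat s\to s$, either an identity or a contraction, which restricts to the identity on $s$ and to $g$ on $r'$.*

*Proof.* (1) Working from left to right, insert a unit for each missed height. That height is a bubble, so the unit maps to it by its leg. Then treat each singular slice in the same way.

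(2) A monotone surjection preserves the first element, and takes consecutive elements to equal or consecutive ones.

(3) If $\hat s=s$, take the identity. Otherwise the new unit of $\hat s$ lies next to the height to which $g$ sends the unit of $r'$. Contract these two heights. Their span has an identity leg, so its colimit exists, and the result is $s$. The unit maps to this height by a leg of $s$, as it does under $g$. Propagate outwards by (C2). ∎

## 3 Resolutions

### 3.1 Categories of resolutions

Consider a 2-diagram with two vertices at the same height. We can perturb it by raising either vertex, without changing the neighbourhood of any point. In higher dimensions, the slices of such a perturbation interleave the sources and targets of the vertices in complicated ways. The next definition is general enough to describe these slices too.

**Definition 10.** A *pattern* consists of a map of $n$-diagrams $B\to\bar B$ and, for each singular point $q$ of $\bar B$, a composite
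$$\varphi_q:\ d_q\to e_q\to B|_q$$
of a map of $n$-diagrams and a degeneracy. We call the points $q$ its *pieces*.

A *resolution* is a map $A\to B$ together with degeneracies $\delta_q:d_q\to A|_q$ whose composites to $B|_q$ are the $\varphi_q$. A morphism of resolutions is a map over $B$ that commutes with the $\delta_q$. A height of $A$ is *essential for $q$* if it lies in the image of $\delta_q$.

For a typed diagram $B$, take $\bar B=B$ and $d_q=e_q=N_q$, with degeneracies as in Definition 5. We write $\operatorname{Res}(B)$ for the resulting category. It contains $B$ itself.

**Lemma 11.** *Every zigzag in $\operatorname{Res}(B)$ is a homotopy. Conversely, if $r\to s\leftarrow t$ is a height of a homotopy, then $s$ is typed, and $r$ and $t$ are objects of $\operatorname{Res}(s)$ for a suitable choice of degeneracies.*

*Proof.* Let $P$ be a zigzag in $\operatorname{Res}(B)$. The neighbourhood of any point of $P$ lies inside $P|_x$ for some point $x$ of $B$, so it suffices to consider these restrictions.

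If $x$ is singular, the $\delta_x$ assemble into a degeneracy $1(N_x)\to P|_x$. Otherwise, look at the first regular index of $x$. Maps are identities on regular slices, so at this depth all slices of $P|_x$ are equal and are joined by identities. Hence $P|_x$ receives a degeneracy from the identity on the neighbourhood of a point in an iterated regular slice of $B$. In both cases $P|_x$ is typed and has no label of dimension $n+1$.

For the converse, let $x$ be a point of $s$. Its neighbourhood in the homotopy receives a degeneracy from $1(N_x)$. This is a pair of degeneracies $N_x\to r|_x$ and $N_x\to t|_x$ with a common composite to $s|_x$, which is again a degeneracy. ∎

In particular, a move that is a morphism of $\operatorname{Res}(B)$ is valid.

### 3.2 Resolutions as directed paths

A *grid* is a product of finitely many intervals $[0,n_q]$, subdivided at the integers. Let $G$ be its poset of faces. This is the product of the posets $r_0<s_0>r_1<\dots>r_{n_q}$. We call the 0-dimensional faces *corners*, and give them the coordinatewise order. Each face $h$ has a least corner $h_-$ and a greatest corner $h_+$.

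**Definition 12.** Let $p:\mathcal K\to G$ be a functor. Write $\mathcal K_h$ for its fibre over $h$. When $h$ is a face of $p(x)$, write $\mathcal K_{h/x}$ for the category of arrows $y\to x$ with $y\in\mathcal K_h$. We call $p$ *soft* if all these categories are weakly contractible.

A zigzag in $\mathcal K$ is *directed* if each of its heights lies over $h_-\to h\leftarrow h_+$ for some face $h$. The height is *plain* if $h$ is a corner, and *active* otherwise. The *schedule* of the zigzag is the sequence of faces under its active heights. Directed zigzags from $x$ to $y$, and maps between them, form a category $M(x,y)$.

**Lemma 13.** *For $n>0$, a category of resolutions of $n$-diagrams is a product of categories $M(x_-,x_+)$, one for each height of $B$. In each factor, the categories $\mathcal K_h$ and $\mathcal K_{h/x}$ are categories of resolutions of $(n-1)$-diagrams.*

*Proof.* A map $A\to B$ is a concatenation of maps, one for each height of $B$. The diagrams $d_q$ and the degeneracies $\delta_q$ split accordingly, and the arrows of $\delta_q$ at the cuts are prescribed by $\varphi_q$. If $B|_q$ has length zero, then $d_q=e_q$ and $\delta_q=\varphi_q$ is forced. This gives the product decomposition.

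Consider the factor for a height $b_-\to b\leftarrow b_+$, lying over a singular slice $\bar b$ of $\bar B$. The relevant pieces are the singular points $q$ of $\bar b$. Replace $d_q$ by its part over this height, say of length $n_q$, and let $G$ be the corresponding grid. A face $h$ selects a slice $d_q(h)$ of each $d_q$. The arrow $d_q(h)\to b|_q$ is a map followed by a degeneracy, since $e_q$ has at most one height over $b$.

Define $\mathcal K$ as follows. An object is a face $h$, a map $a\to b$, and degeneracies $d_q(h)\to a|_q$ over $b|_q$. A morphism is an inequality of faces together with a map over $b$ that commutes with the degeneracies. The slices $b_\pm$, with the arrows of $\varphi_q$, give objects $x_\pm$ over the two extreme corners.

A degeneracy $d_q\to A|_q$ assigns an index of $d_q$ to each index of $A$, using each singular index exactly once and in order. It also gives compatible degeneracies between the corresponding slices. Taking all $q$ together, this is exactly a lift of $A$ to a directed zigzag from $x_-$ to $x_+$. Morphisms correspond in the same way.

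Finally, $\mathcal K_h$ is the category of resolutions for $b\to\bar b$ and the arrows $d_q(h)\to b|_q$. If $x$ has face $h'$ and underlying diagram $a$, then $\mathcal K_{h/x}$ is the category of resolutions for $a\to\bar b$ and the composites $d_q(h)\to d_q(h')\to a|_q$. ∎

**Theorem 14.** *Every category of resolutions is weakly contractible.*

*Proof.* For $n=0$ there is one piece, and $d_q$ is the only resolution. For $n>0$, the functors $\mathcal K\to G$ of Lemma 13 are soft by induction. Proposition 29 shows that $M(x_-,x_+)$ is then weakly contractible. ∎

**Corollary 15.** *In Lemma 13, let $x,y$ lie over corners. Every schedule leading from $p(x)$ to $p(y)$ is the schedule of a directed zigzag from $x$ to $y$. Its active heights may be prescribed arbitrarily.*

*Proof.* There is an active height over any face $h$ of positive dimension: choose $s\in\mathcal K_h$, and choose legs in $\mathcal K_{h_\pm/s}$. The fibres over corners are connected, so we can join the active heights by plain ones. ∎

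## 4 Connecting resolutions by moves

**Theorem 16.** *For any two objects $A,A'$ of a category of resolutions, there is a sequence of moves from $A$ to $A'$, each of which is a morphism of that category. The same holds if the moves are contractions only, used in either direction.*

We prove the first statement by induction on $n$, and return to the second at the end. The case $n=0$ is trivial. For $n>0$ we work in one factor $M(x_-,x_+)$ of Lemma 13, keeping its notation.

Write $A\rightsquigarrow A'$ if there is a sequence of moves as in the theorem. We display only the part of a zigzag that changes, and we use the mirror image of each statement freely. By induction, any two objects of $\mathcal K_h$, or of $\mathcal K_{h/x}$, are joined by a move path in that category.

Inserting a unit into the underlying diagram of an object of $\mathcal K$, compatibly with its map to $b$, gives another object over the same face. This follows from Lemma 4, and we use it without further comment.

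### 4.1 Absorbing plain heights

Unit heights can be inserted and deleted, by (C1) and (E1).

**Lemma 17.** *Let $h$ be a corner.*

1. *Any height in $\mathcal K_h$ can be split: $(r\to y\leftarrow t)\rightsquigarrow(r\to y=y=y\leftarrow t)$.*
2. *If $P$ is a move path in $\mathcal K_h$ starting at $r$, then $(r)\rightsquigarrow P\overline P$.*

*Proof.* (1) If $n=1$ or $b$ has length zero, then $\mathcal K_h$ is the terminal category. The height is then a unit, and we insert another. Otherwise, let $y\to\hat y$ insert a unit at the start of $y$, lying over the first height of $b$. This map is both a contraction and an expansion. Using (C2), then (E3), then (E2) twice,
$$(r\to y\leftarrow t)\rightsquigarrow(r\to\hat y\leftarrow t)\rightsquigarrow(r\to\hat y\leftarrow y\to\hat y\leftarrow t)\rightsquigarrow(r\to y=y=y\leftarrow t).$$

(2) For a contraction $c$, rule (C3) followed by (1) creates $\overrightarrow c\,\overleftarrow c$. For an expansion $e$, inserting a unit and applying (E3) creates $\overleftarrow e\,\overrightarrow e$. Now continue at the middle regular slice with the next step of $P$. ∎

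**Lemma 18 (Absorption).** *Consider consecutive heights $t\to s\leftarrow r\to y\leftarrow t'$, of which the second is plain. Suppose that $g:y\to s$ is an arrow of $\mathcal K$ commuting with the legs out of $r$. Then*
$$(t\to s\leftarrow r\to y\leftarrow t')\rightsquigarrow(t\to s\leftarrow t'),$$
*where the new right leg is the composite $t'\to y\to s$.*

*Proof.* By Lemma 9(1) and (C2), we may insert units into $y$ until $g$ is full. Now factor $r\to y$ as $r_0\to\dots\to r_m\to y$ by Lemma 9(1). Each insertion $\iota:r_i\to r_{i+1}$ is adjacent for the map to $y$, and by Lemma 9(2) also for the map to $s$.

Suppose the middle regular slice is currently $r_i$. By Lemma 17 we create $\overrightarrow\iota\,\overleftarrow\iota$ there. Contract the spans $s\leftarrow r_i\to r_{i+1}$ and $r_{i+1}\leftarrow r_i\to y$ to their biased pushouts. Then use Lemma 9(3) and (C2) to turn these back into $s$ and $y$. The middle regular slice is now $r_{i+1}$, with the expected legs.

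After $m$ such steps, the leg $r_m\to y$ is an epimorphism. The leg $r_m\to s$ factors through it by $g$, so $s$ is the pushout of the span. Apply (C1). ∎

By repeating this, any plain zigzag that lies over $s$ and starts at a leg of $s$ can be absorbed into $s$.

**Corollary 19.** *Let $r\to s\leftarrow t$ be a height over a face $h$, and let $t'\to s$ be any object of $\mathcal K_{h_+/s}$. Then $(r\to s\leftarrow t)\rightsquigarrow(r\to s\leftarrow t')\,Q$ for some plain zigzag $Q$.*

*Proof.* Choose a move path $P$ from $t$ to $t'$ in $\mathcal K_{h_+/s}$. Create $P\overline P$ at $t$, and absorb $P$. ∎

### 4.2 Plain zigzags

**Lemma 20.** *Let $h$ be a corner. If $Q,Q'$ are zigzags in $\mathcal K_h$ with the same endpoints, then $Q\rightsquigarrow Q'$.*

*Proof.* By splitting and absorption, we can pass in both directions between any zigzag and a word in the letters $\overrightarrow f$ and $\overleftarrow f$. By Theorem 14 the category $\mathcal K_h$ is simply connected, so the words for $Q$ and $Q'$ are equal in its fundamental groupoid. It therefore suffices to realize the defining relations of that groupoid in both directions. Let $f:x\to y$ and $g:y\to z$ be arrows of $\mathcal K_h$.

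*Creating inverse pairs.* Choose a move path $P$ from $x$ to $y$ in $\mathcal K_{h/y}$. Create $P\overline P$ at $x$, insert a unit in the middle, and absorb everything into that unit. This gives the bubble $x\to y\leftarrow x$, which splits as $\overrightarrow f\,\overleftarrow f$.

Next choose a move path $R$ from $y$ to $x$ in $\mathcal K_{h/y}$. Insert two units at $y$, and create $R\overline R$ between them. Absorb $R$ into the first and $\overline R$ into the second. This gives $\overleftarrow f\,\overrightarrow f$. It follows that $w\overline w$ can be created for every word $w$.

*Cancelling inverse pairs.* Absorption turns $\overleftarrow f\,\overrightarrow f$ into a unit, which we delete. It turns $\overrightarrow f\,\overleftarrow f$ into the bubble $x\to y\leftarrow x$. With $R$ as above, create $\overline RR$ on both sides of this bubble, and absorb the two inner factors:
$$\overline R\,R\,(x\to y\leftarrow x)\,\overline R\,R\ \rightsquigarrow\ \overline R\,(y=y=y)\,R\ \rightsquigarrow\ \overline R\,R .$$
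Now cancel $\overline RR$ from the middle outwards. Since $R$ is a move path, the innermost pair has one of two forms. It may be $\overleftarrow c\,\overrightarrow c$, which we have already dealt with. Or it is $\overrightarrow e\,\overleftarrow e$ for an expansion $e$. In that case absorption turns it into a bubble with legs $e$, and (E2) turns that bubble into a unit, which we delete.

*Composition.* Absorption gives $\overrightarrow f\,\overrightarrow g\rightsquigarrow\overrightarrow{gf}$. In the other direction, create a word and its mirror image, and then absorb:
$$\overrightarrow{gf}\ \rightsquigarrow\ \overrightarrow f\,\overrightarrow g\ \overleftarrow g\,\overleftarrow f\ \overrightarrow{gf}\ \rightsquigarrow\ \overrightarrow f\,\overrightarrow g\,(z=z=z)\ \rightsquigarrow\ \overrightarrow f\,\overrightarrow g .\qquad∎$$

### 4.3 Active heights

**Lemma 21.** *If $A$ and $A'$ have the same schedule, then $A\rightsquigarrow A'$.*

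*Proof.* Let $s$ and $s'$ be the singular slices of corresponding active heights, over a face $h$. Choose a move path from $s$ to $s'$ in $\mathcal K_h$. We carry the active height along this path.

A contraction is applied directly by (C2). For an expansion $e\to s$, choose legs $r\to e\leftarrow t$ over $h_-$ and $h_+$, which exist by Theorem 14. By Corollary 19 we can change the legs of $s$ to the composites $r\to s\leftarrow t$, at the cost of some plain heights on either side. Then (E2) applies.

On reaching $s'$, use Corollary 19 again to make its legs those of $A'$. Do this for every active height. The result differs from $A'$ only in its plain stretches, and Lemma 20 applies to each of these. ∎

It remains to change the schedule. A face $h$ *advances* the pieces $q$ in whose direction it has positive length.

**Lemma 22.** *Suppose a schedule contains a face $h$ that advances a set $S$ of at least two pieces, and let $q\in S$. Refine the schedule by advancing $q$ just before, or just after, the rest of $S$. Then there are resolutions $A$ and $E$, with the original and refined schedules, and a morphism $E\to A$ that is both an expansion and a contraction.*

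*Proof.* A 0-diagram has only one point, so $n\ge2$. The category $\mathcal K_h$ is itself a category of resolutions. Apply Corollary 15 to its factors, with schedules that advance one piece at a time. This gives $s\in\mathcal K_h$ in which no height is essential for two pieces.

Choose legs $r\to s\leftarrow t$ over $h_-$ and $h_+$. By Lemma 9 we may take them to be full. Complete this height to a resolution $A$ by Corollary 15. Let $J$ be the set of heights of $s$ that are essential for $q$, and let $E\to A$ be the separation along $J$. For the other order, use the complement of $J$.

We check that $E$ is a resolution. For each piece $q'$, the degeneracies into $r|_{q'}$, $s|_{q'}$ and $t|_{q'}$ split along the heights $j$ of $s$, and they agree at the cuts. Their three parts over $j$ have the same source if $q'\notin S$. They also have the same source if $j$ is not essential for $q'$, since that source is then a single regular slice. The heights essential for $q$ lie in $J$, and those essential for the rest of $S$ lie outside $J$. So the parts can be reassembled. This makes $(s,r)_J$, $(t,r)_J$ and $(t,s)_J$ objects of $\mathcal K$ over the required faces, and makes $E\to A$ a morphism.

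Finally, we show that $s$ is the pushout of
$$(s,r)_J\leftarrow(t,r)_J\to(t,s)_J .$$
On heights, the pushout of sets is the set of heights of $s$. The middle term surjects onto this set, so it is also the pushout in $\Delta$. The slices over a height $j\in J$ form $s^j$ and two copies of $t^j$. These copies are joined by identities, and one maps to $s^j$. Their colimit is therefore the singular slice of $s^j$. The same holds for $j\notin J$, with $r^j$ in place of $t^j$. The criterion of Section 2.3 shows that $s$ is the pushout, so $E\to A$ is an instance of (C1). ∎

*Proof of Theorem 16.* By Lemmas 21 and 22, we can pass in both directions between a schedule and any of the refinements in Lemma 22. Repeated refinement leads to a schedule that advances one piece at a time. Any two such schedules differ by transpositions of consecutive steps in different pieces. The two sides of a transposition refine a common schedule. Hence $A\rightsquigarrow A'$ for all $A,A'$.

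For the second statement, run the same induction, with move paths now consisting of contractions in either direction. Each use of an expansion is replaced as follows.

- Deleting a unit, splitting a height as in Lemma 17(1), and the separation of Lemma 22 are all reverses of (C1).
- A use of (E2) along a reversed contraction is the reverse of (C2).
- In Lemma 17(2) we must create $\overleftarrow c\,\overrightarrow c$ for a contraction $c$. This reverses an absorption and the deletion of a unit. There is no circularity, since Lemma 18 uses Lemma 17(2) only for forward unit insertions. ∎

## 5 Homotopy construction

### 5.1 Completeness

**Theorem 23.** *For typed $n$-diagrams $D$ and $D'$ over any signature, the following are equivalent.*

1. *There is a homotopy from $D$ to $D'$.*
2. *There is a sequence of valid moves from $D$ to $D'$.*
3. *$D$ and $D'$ are connected by valid contractions, used in either direction.*

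*Proof.* A concatenation of homotopies is a homotopy. If $\overrightarrow c$ is a homotopy then so is $\overleftarrow c$, by Lemma 11. So (2) and (3) each imply (1).

Conversely, let $r\to s\leftarrow t$ be a height of a homotopy. By Lemma 11, $r$ and $t$ are objects of $\operatorname{Res}(s)$. Theorem 16 connects them by moves of either kind, and these moves are valid by Lemma 11. ∎

In particular, every valid move can be undone by further valid moves. We now construct the proof terms themselves, allowing generators as well as homotopies.

**Definition 24.** The only *whiskering* of 0-diagrams is the identity. A whiskering of $n$-diagrams is an operation $W(d)=u\,W'(d)\,u'$. Here $u,u'$ are fixed $n$-diagrams, and $W'$ is a whiskering of $(n-1)$-diagrams, applied to all slices and legs of $d$. A *rewrite* by a generator $g$ is a height of the form
$$W(s(g))\to W(c(g))\leftarrow W(t(g)).$$

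A rewrite replaces an occurrence of the source of $g$ by its target. It is the algebraic move of [12].

**Lemma 25.** *Take a pattern with $B=\bar B$, and fix a piece $q$. There is a whiskering $W$ with the following property. For each map $d\to e_q$, the diagram $W(d)$ is a resolution of the pattern with $d_q$ replaced by $d$, naturally in $d$.*

*Proof.* For $n=0$ take the identity. For $n>0$, choose arbitrary resolutions in the factors of Lemma 13 that do not contain $q$. Consider the remaining factor.

If $e_q$ has length one, all slices of $d$ map to its singular slice. If it has length zero, then $d=e_q$ has a single slice. In either case we apply the inductive hypothesis to these slices, with every other piece at its last regular slice. This gives $W'$ such that $W'(d)$ is a directed zigzag that advances only $q$.

The endpoints of $W'(d)$ do not depend on $d$, because $d$ has the same first and last slices as $e_q$. By Corollary 15, join $x_-$ to the first endpoint by a zigzag that advances all the other pieces, and join the second endpoint to $x_+$ by a plain zigzag. These can also be chosen independently of $d$. Together with the other factors, they give $u$ and $u'$. ∎

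**Theorem 26.** *Let $H$ be any typed $(n+1)$-diagram. There is a typed diagram $P$ with the same source and target such that:*

1. *each height of $P$ is a rewrite or the trace of a valid move;*
2. *a sequence of valid moves leads from $P$ to $H$.*

*If $H$ is a homotopy, no rewrites occur. By induction on dimension, every typed diagram can be built from a 0-dimensional generator by taking identities, appending rewrites and traces of valid moves, and applying valid moves.*

*Proof.* We construct $P$ in $\operatorname{Res}(H)$, one factor at a time. A piece $q$ has $n_q=1$ if its label has dimension $n+1$, and $n_q=0$ otherwise. Choose a schedule that advances one piece at a time.

Consider the step that advances a piece labelled $g$. Apply Lemma 25 to the fibre over that face, and to the maps $s(g)\to c(g)\leftarrow t(g)$. This gives an active height that is a rewrite by $g$. By Theorem 16, we can join these heights to each other, and to the endpoints, by move paths in the fibres over corners.

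The result $P$ is an object of $\operatorname{Res}(H)$, so it is typed by Lemma 11. Its plain heights have no label of dimension $n+1$, so they are traces of valid moves. Theorem 16 gives a sequence of moves from $P$ to $H$, and these are valid by Lemma 11. ∎

### 5.2 Examples

The following examples show that two features of the toolkit cannot be dropped. Both use the signature with one object $x$ and two 2-dimensional generators $a,b$ from $1(x)$ to $1(x)$. Let $r$ be the 2-diagram with $a$ and $b$ side by side at a single height. Let $e:E\to r$ be the separation that puts $a$ first.

**Example 27 (Symmetry must be broken).** The diagrams $E$ and $r$ are homotopic. However, $r$ cannot be reached from $E$ if (C1) is restricted to true colimits, even when moves may be reversed.

In $E$, a regular slice of length zero lies between $a$ and $b$. A valid move can destroy this property only by contracting across such a slice, that is, by taking a pushout of $s\leftarrow1(x)\to s'$. If $s$ and $s'$ both have positive length, there is no pushout: the concatenations $ss'$ and $s's$ are cocones that order their heights in opposite ways. If $s$ has length zero, it contains no vertex, and the regular slice on its other side has length zero too. The same holds for $s'$. So the property persists, and $r$ does not have it.

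**Example 28 (Normalization must not be forced).** The 3-diagrams $D=1(r)$ and $D'=\overleftarrow e\,\overrightarrow e$ are homotopic, since both are resolutions of the unit on $r$. They have different normal forms.

The diagram $D$ has no singular slice, so it admits no expansion. A contraction of $D$ inserts either a unit or a bubble on a contraction of $r$. The only span of length two in $r$ or its slices is $a\leftarrow x\to b$, which has no cocone in $\mathbf L$. So every contraction of $r$ is a degeneracy, and every move from $D$ gives a diagram that normalizes back to $D$.

A tool that normalizes after each move of [12] can therefore never leave $D$. If normalization may be postponed, two moves suffice: insert a unit and apply (E3).

We leave two refinements open. We do not know whether condition (3) of Theorem 23 survives forced normalization. Nor do we know whether separations that move a single height of a slice suffice in condition (2).

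## 6 Additional proofs

It remains to prove the result on directed zigzags used in Theorem 14. We work in the $\infty$-category of $\infty$-categories [10], and use four standard facts.

- A simplicially enriched category is the colimit of its categories of $m$-simplices.
- The free $\infty$-category functor on graphs of spaces preserves colimits. On graphs of sets it gives the ordinary free category.
- Products preserve colimits in each variable.
- A functor $p$ is cofinal if every comma category $h\downarrow p$ is weakly contractible [10, Theorem 4.1.3.1].

**Proposition 29.** *Let $p:\mathcal K\to G$ be soft, and let $x,y$ lie over corners with $p(x)\le p(y)$ coordinatewise. Then $M(x,y)$ is weakly contractible.*

*Proof.* Under concatenation, the nerves of the categories $M(x,y)$ form a simplicially enriched category $M(\mathcal K)$. Its objects are the objects of $\mathcal K$ lying over corners. It has a functor to the poset $V$ of corners, and we show that this functor is an equivalence. We use induction on the dimension of the grid. For a face $h$, write $V(h)$ for the poset of its corners.

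*Step 1: $M(\mathcal K)\simeq\operatorname{colim}_{z\in\mathcal K}M(\mathcal K_{/z})$.*

An arrow in the category of $m$-simplices of $M(\mathcal K)$ is a chain of maps $A_0\to\dots\to A_m$. Such a chain splits uniquely along the regular slices of $A_m$. This category is therefore free on the graph whose edges are the chains with $A_m$ of length one. The same holds for each $\mathcal K_{/z}$.

The lifts of an edge to $\mathcal K_{/z}$ correspond to the arrows $s\to z$, where $s$ is the singular slice of $A_m$. The lifts of an object $x$ correspond to the arrows $x\to z$. The homotopy colimit of a corepresentable functor is a point. So the graph for $\mathcal K$ is the colimit of the graphs for the categories $\mathcal K_{/z}$. Take free categories, and then the colimit over $m$.

*Step 2: $M(\mathcal K_{/z})\to V(p(z))$ is an equivalence.*

This functor is surjective on objects, since the categories $\mathcal K_{h/z}$ are non-empty. Let $x,y$ be objects over $z$. There is no directed zigzag from $x$ to $y$ unless $p(x)\le p(y)$. In that case, let $h$ be the face with $h_-=p(x)$ and $h_+=p(y)$.

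If $h=p(z)$, then $x\to z\leftarrow y$ is a terminal object of the category of directed zigzags from $x$ to $y$ over $z$. Otherwise, all these zigzags lie in the part of $\mathcal K_{/z}$ over the faces of $h$. This part is soft over a grid of smaller dimension: its fibres are the categories $\mathcal K_{h'/z}$, and its slice categories are slice categories of $\mathcal K$. The inductive hypothesis applies. In both cases the mapping space is contractible.

*Step 3: $p$ is cofinal.*

The comma category $h\downarrow p$ is the full subcategory of objects $z$ such that $h$ is a face of $p(z)$. Consider the category of arrows $y\to z$ with $y\in\mathcal K_h$.

Its projection to $h\downarrow p$ is an opfibration with weakly contractible fibres $\mathcal K_{h/z}$, so it is a weak equivalence [11]. Its projection to $\mathcal K_h$ has the left adjoint $y\mapsto\mathrm{id}_y$, so it is also a weak equivalence. Since $\mathcal K_h$ is weakly contractible, so is $h\downarrow p$.

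Combining the three steps gives
$$M(\mathcal K)\simeq\operatorname*{colim}_{z\in\mathcal K}V(p(z))\simeq\operatorname*{colim}_{h\in G}V(h)\simeq\prod_q\{0<\dots<n_q\}=V .$$
The third equivalence holds because the colimit is a product of one colimit for each $q$, and each of these glues $n_q$ arrows end to end. The composite equivalence is the functor we started with. ∎
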